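\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\osc}{osc}

\title{John-Nirenberg Radius via Morrey's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Wei and Zhou proved that the John-Nirenberg radii of positive solutions
of $Lu_k=f_ku_k$ have a positive lower bound, provided the rescaled
potentials tend weakly to zero. We give a short proof of this theorem, which
needs no exponential integrability and removes the smallness condition on the
threshold $\epsilon_0$. We then recover their results on collapsing conformal
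metrics and on $4$-manifolds with bounded $\|K\|_{W^{1,2}}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g_k=u_k^{\frac4{n-2}}g$ be conformal metrics whose volumes tend to zero.
To get a limit of dimension $n$, one looks for constants $c_k$ such that
$c_ku_k$ converges to a positive function. This calls for an estimate of
$u_k$ that is unchanged when $u_k$ is multiplied by a constant, for instance
an estimate of $\nabla\log u_k$.

Li and Zhou \cite{LZ} obtained such an estimate under an $L^p$ bound on the
scalar curvature, $p>\frac n2$. Li, Wei and Zhou \cite{LWZ} turned the method
into a general theorem. They call
\[
\rho(x,u,\Omega,\epsilon_0)=\sup\Big\{r:\int_{B_r(x)\cap\Omega}
|\nabla\log u|^n\,dx<\epsilon_0^n\Big\}
\]
the John-Nirenberg radius of $u$ at $x$. Their main result
\cite[Theorem 2.7]{LWZ} concerns positive solutions of $Lu_k=f_ku_k$. It says
that the radii are bounded below if the potentials $f_k$, rescaled on
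shrinking balls of at most twice the John-Nirenberg radius, tend weakly to
zero in $L^p$.

The proof in \cite{LWZ} is a blow-up at the scale $\rho$. At this scale
$\log u_k$ is controlled only in $W^{1,n}$, which does not bound $u_k$. The
proof therefore goes through Leckband's form of Moser's inequality
\cite{Leckband}, integral bounds for $u_k$ and $1/u_k$, an elliptic estimate
for $u_k$, and a second one for $\log u_k$. Both estimates lose
integrability, and $\epsilon_0$ must be small to make up for the loss. Related
later results, for divergence form equations with potentials small in
$L^{n/2}$, also rest on exponential integrability. Xu \cite{Xu} defines the
radius by the mean oscillation of $\log u$ and applies the John-Nirenberg
inequality, and Dong, Li and Xu \cite{DLX} combine this inequality with Moser
iteration.

Our observation is that the hypothesis of the theorem is also available at
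every scale below $\rho$, so that we may blow up at a smaller one. We take the
scale at which
\[
r^{1-\frac nq}\|\nabla\log u_k\|_{L^q(B_r(x))},\qquad q=2p>n,
\]
reaches a fixed small value. By H\"older's inequality this scale is at most
$\rho$. By Morrey's inequality the rescaled solutions are bounded above and
below from the start. One linear estimate then gives convergence in $W^{1,q}$,
the very norm that defines the scale. No inequality of John-Nirenberg or
Moser-Trudinger type, no Harnack inequality for $L$ and no equation for
$\log u_k$ is used. In addition, $\epsilon_0$ is arbitrary, and a Harnack
inequality for the sequence comes out as part of the conclusion.

The weighted choice of the blow-up point and the final appeal to Liouville's
theorem are kept from \cite{LZ,LWZ}. Blowing up with respect to a norm of
H\"older strength is a familiar device in regularity theory, see Simon
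\cite{Simon} and, for equations with gradient terms, Cirant and Verzini
\cite{CV}.

Section 2 contains the whole proof of the main theorem. The other two sections
show how the change of scale shortens its geometric applications. In Section 3
we treat collapsing metrics with bounded $\|R\|_{L^p}$. In Section 4 we prove
the compactness theorem \cite[Theorem 5.5]{LWZ} for $4$-manifolds. There we
follow \cite{LWZ} in rescaling the thinnest part of a neck inside a cone, but
we need neither their volume decay lemmas nor their study of singular harmonic
functions. The results of \cite{LWZ} on immersed surfaces are not considered
here.

\section{A lower bound for the John-Nirenberg radius}

We begin with the standard facts to be used. Let $n\ge2$ and $p>\frac n2$, and
put $q=2p$. Then $q>n$ and $\frac1q>\frac1p-\frac1n$, so the embedding
$W^{2,p}(B_R)\subset W^{1,q}(B_R)$ is compact. The inequalities of H\"older
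and Morrey (see \cite[Chapter 7]{GT}) give $C_0=C_0(n,q)$ such that
\begin{equation}\label{morrey}
\|\nabla w\|_{L^n(B_r(x))}+\osc_{B_r(x)}w\le
C_0\,r^{1-\frac nq}\|\nabla w\|_{L^q(B_r(x))}
\end{equation}
for all $w\in W^{1,q}(B_r(x))$. We always work with continuous
representatives.

Let $Lu=a^{ij}u_{ij}+b^iu_i+cu$, where, for some $\alpha\in(0,1)$ and
$A_1,A_2>0$,
\begin{equation}\label{ell}
\|a^{ij}\|_{C^{0,\alpha}}+\|b^i\|_{L^\infty}+\|c\|_{L^\infty}\le A_1,
\qquad a^{ij}\xi_i\xi_j\ge A_2|\xi|^2 .
\end{equation}
The interior estimate \cite[Theorem 9.11]{GT} states that, for
$v\in W^{2,p}(B_{2R})$,
\begin{equation}\label{cz}
\|v\|_{W^{2,p}(B_R)}\le C(n,p,\alpha,A_1,A_2,R)
\big(\|v\|_{L^p(B_{2R})}+\|Lv\|_{L^p(B_{2R})}\big).
\end{equation}
Finally, by Liouville's theorem, a positive harmonic function on $\R^n$ is
constant.

We can now state the main theorem. It contains \cite[Theorem 2.7]{LWZ}, in
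which the operator is fixed, $u_k$ is smooth and $\epsilon_0$ is small in
terms of $n$ and $p$.

\begin{thm}\label{main}
Let $p>\frac n2$ and $\epsilon_0>0$. Let $u_k\in W^{2,p}(B_3)$ be positive
solutions of
\[
L_ku_k=f_ku_k,
\]
where the $L_k$ satisfy \eqref{ell} with fixed constants. Write
$\rho_k(x)=\rho(x,u_k,B_3,\epsilon_0)$, and assume:
\begin{itemize}
\item[(H)] Whenever, along a subsequence, $x_k\to x_0\in\overline{B_2}$,
$r_k\to0$ and $0<r_k<2\rho_k(x_k)$, a further subsequence of
$r_k^2f_k(x_k+r_k\,\cdot)$ is bounded in $L^p(B_{1/4})$ and tends to $0$ as
distributions on $B_{1/4}$.
\end{itemize}
Then there are $a>0$ and $C$, independent of $k$, such that
\[
\rho_k>a\ \text{ on }B_1,\qquad \sup_{B_1}u_k\le C\inf_{B_1}u_k .
\]
Moreover, it is enough to assume {\rm(H)} for those sequences which also
satisfy
\begin{equation}\label{good}
B_{r_k}(x_k)\subset B_2,\qquad \osc_{B_{r_k}(x_k)}\log u_k\le1 .
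\end{equation}
\end{thm}

\begin{proof}
Since $u_k$ is continuous and positive on $\overline{B_2}$, we have
$\log u_k\in W^{1,q}(B_2)$. For $r\ge0$ and $|x|+r\le2$ put
\[
E_k(x,r)=r^{1-\frac nq}\|\nabla\log u_k\|_{L^q(B_r(x))}.
\]
This function is continuous, nondecreasing in $r$, and zero at $r=0$. Fix
$\delta>0$ with $C_0\delta<\min\{\epsilon_0,1\}$. By \eqref{morrey},
\begin{equation}\label{small}
E_k(x,r)\le\delta\quad\Longrightarrow\quad r\le\rho_k(x)\ \text{ and }\
\osc_{B_r(x)}\log u_k\le1 .
\end{equation}
Let $t_k$ be the largest $t\in(0,1]$ such that
\begin{equation}\label{scale}
\max_{x\in\overline{B_2}}E_k\big(x,t(2-|x|)\big)\le\delta .
\end{equation}
Then $E_k(x,t_k)\le\delta$ for $x\in B_1$. So both conclusions follow from
\eqref{small} once we know that $\inf_kt_k>0$.

Suppose that $t_k\to0$ along a subsequence. When $t_k<1$, equality holds in
\eqref{scale} for $t=t_k$. Thus there is $y_k\in B_2$ with
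$E_k(y_k,s_k)=\delta$, where $s_k=t_k(2-|y_k|)\to0$. We may assume that $y_k$
converges. On $B_{1/t_k}$ define
\[
v_k(z)=\frac{u_k(y_k+s_kz)}{u_k(y_k)},\qquad F_k(z)=s_k^2f_k(y_k+s_kz),
\]
so that
\begin{equation}\label{norm}
v_k(0)=1,\qquad\|\nabla\log v_k\|_{L^q(B_1)}=\delta .
\end{equation}

Fix $z\in\R^n$, and let $x_k=y_k+s_kz$ and $r_k=s_k/2$. For large $k$,
\[
t_k(2-|x_k|)\ge s_k(1-t_k|z|)\ge r_k ,
\]
hence $B_{r_k}(x_k)\subset B_2$ and $E_k(x_k,r_k)\le\delta$. By \eqref{small},
we have $r_k\le\rho_k(x_k)$ and \eqref{good} holds, so (H) applies. Therefore,
on $B_{1/8}(z)$, the oscillation of $\log v_k$ is at most $1$ and a
subsequence of $F_k$ tends to $0$ weakly in $L^p$. Let $z$ run through
$\mathbb Q^n$ and take a diagonal subsequence. Since finitely many of these
balls cover $\overline{B_R}$ and $v_k(0)=1$, we get, for every $R$,
\begin{equation}\label{bounds}
|\log v_k|\le C(R)\ \text{ on }B_R\text{ for large }k,\qquad
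F_k\rightharpoonup0\ \text{ in }L^p(B_R).
\end{equation}

With the coefficients evaluated at $y_k+s_kz$, the equation reads
\[
a_k^{ij}(v_k)_{ij}+s_kb_k^i(v_k)_i+s_k^2c_kv_k=F_kv_k .
\]
The operator on the left satisfies \eqref{ell} as soon as $s_k\le1$. By
\eqref{cz} and \eqref{bounds}, $v_k$ is bounded in $W^{2,p}(B_R)$ for every
$R$. So a subsequence converges to some $v$ weakly in $W^{2,p}_{loc}(\R^n)$,
strongly in $W^{1,q}_{loc}(\R^n)$, and locally uniformly. By \eqref{ell}, we
may also assume that $a_k^{ij}(y_k+s_kz)$ converges locally uniformly to a
constant positive definite matrix $a_0^{ij}$. Now \eqref{bounds} gives
\[
v>0,\qquad a_0^{ij}v_{ij}=0\quad\text{on }\R^n .
\]
After a linear change of variables $v$ is harmonic, so it is constant. Hence
$\nabla\log v_k=\nabla v_k/v_k\to0$ in $L^q(B_1)$, contrary to \eqref{norm}.
\end{proof}

\begin{rem}
In \cite{LWZ} the words ``along a subsequence'' in {\rm(H)} are left implicit,
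and the proof there uses the hypothesis in this sense. They cannot be omitted:
take $L=\Delta$, with $u_k=1$ for even $k$ and $u_k=e^{kx^1}$ for odd $k$.
\end{rem}

The uniform version \cite[Corollary 2.8]{LWZ} is an immediate consequence.

\begin{cor}
Let $p>\frac n2$ and $\epsilon_0>0$. There are $\epsilon,a>0$, depending only
on $n,p,\alpha,A_1,A_2,\epsilon_0$, with the following property. If
$u\in W^{2,p}(B_3)$ is a positive solution of $Lu=fu$, and
$r^{2p-n}\int_{B_r(x)}|f|^p<\epsilon$ for all $B_r(x)\subset B_2$ with
$r<2\rho(x,u,B_3,\epsilon_0)$, then $\rho(\cdot,u,B_3,\epsilon_0)>a$ on $B_1$.
\end{cor}

\begin{proof}
Counterexamples with $\epsilon=a=1/k$ would satisfy (H) on the balls
\eqref{good} and violate the conclusion of Theorem \ref{main}.
\end{proof}

\section{Collapsing metrics with bounded $\|R\|_{L^p}$}

Let $n\ge3$ and $g_k=u_k^{\frac4{n-2}}\hat g_k$. With
$c(n)=\frac{n-2}{4(n-1)}$, the scalar curvature equation is
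\begin{equation}\label{scalar}
\Delta_{\hat g_k}u_k-c(n)R(\hat g_k)u_k=f_ku_k,\qquad
f_k=-c(n)R(g_k)u_k^{\frac4{n-2}} .
\end{equation}
Suppose that $\hat g_k$ is uniformly equivalent to the Euclidean metric. On a
ball satisfying \eqref{good}, write $x=x_k+r_kz$ and
$\lambda_k=r_ku_k(x_k)^{\frac2{n-2}}$. Then $g_k$ is uniformly equivalent to
$\lambda_k^2|dz|^2$ on $\{|z|<1\}$, and so
\begin{equation}\label{lambda}
\lambda_k^n\le C\vol(B_2,g_k),\qquad
r_k^2|f_k|\le C\lambda_k^2|R(g_k)|\ \text{ on }B_{r_k}(x_k).
\end{equation}
This reduces the verification of (H) to scaling. The next lemma contains
\cite[Lemma 4.1]{LWZ}.

\begin{lem}
Let $\Omega\subset\R^n$ be a domain, let $\hat g_k$ converge to a metric in
$C^2_{loc}(\Omega)$, and let $u_k\in W^{2,p}_{loc}(\Omega)$ be positive, where
$p>\frac n2$. Assume
\[
\vol(\Omega,g_k)\to0,\qquad\int_\Omega|R(g_k)|^pdV_{g_k}\le\Lambda .
\]
Then, for every $\epsilon_0>0$, the radii $\rho(\cdot,u_k,\Omega,\epsilon_0)$
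have a common positive lower bound on each compact subset of $\Omega$.
Moreover, there are $c_k\to\infty$ such that a subsequence of $c_ku_k$
converges weakly in $W^{2,p}_{loc}(\Omega)$ to a positive function.
\end{lem}

\begin{proof}
Near any given point, a translation and a dilation of the coordinates let us
assume $\overline{B_3}\subset\Omega$. On balls satisfying \eqref{good}, we get
from \eqref{lambda} that $\lambda_k\to0$ and
\[
\int_{B_1}|r_k^2f_k(x_k+r_kz)|^pdz\le
C\lambda_k^{2p-n}\int_\Omega|R(g_k)|^pdV_{g_k}\to0 .
\]
Theorem \ref{main} now gives the bound on the radii. It also shows that
$\log c_ku_k$ is locally bounded in $\Omega$, where $c_k=1/u_k(x_*)$ for a
fixed $x_*\in\Omega$. Since the volumes tend to zero, $c_k\to\infty$, and
\[
|f_k|^p\le Cu_k^{\frac{4p-2n}{n-2}}|R(g_k)|^pu_k^{\frac{2n}{n-2}}\to0
\quad\text{in }L^1_{loc}(\Omega).
\]
The convergence follows from \eqref{cz}.
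\end{proof}

\section{Conformal metrics on a $4$-manifold with bounded $\|K\|_{W^{1,2}}$}

In this section $n=4$, manifolds are connected, background metrics are smooth,
and conformal factors are positive and of class $W^{3,2}$. We write $K$ for
the full curvature tensor and consider metrics $g'=u^2\hat g$ with
\begin{equation}\label{K}
\vol(g')+\int\big(|K(g')|^2+|\nabla_{g'}K(g')|^2\big)dV_{g'}\le\Lambda .
\end{equation}
Replacing $g'$ by $c^2g'$ preserves the measure $|K|^2dV$ and multiplies
$\int|\nabla K|^2dV$ by $c^{-2}$.

We first apply Theorem \ref{main} where the curvature is small in $L^2$.

\begin{lem}\label{eps}
There are $\tau,C>0$, depending only on $\Lambda$, with the following
property. Let $\|\hat g_{ij}-\delta_{ij}\|_{C^2(B_3)}\le\frac1{10}$, and let
$g'=u^2\hat g$ satisfy \eqref{K} on $B_3$ and
$\int_{B_3}|K(g')|^2dV_{g'}\le2\tau$. Then $\sup_{B_1}u\le C\inf_{B_1}u$.
\end{lem}

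\begin{proof}
Otherwise there are such metrics $g_k=u_k^2\hat g_k$ with
$\int|K(g_k)|^2dV_{g_k}\to0$ and $\sup_{B_1}u_k/\inf_{B_1}u_k\to\infty$. On
balls satisfying \eqref{good}, put $h_k(z)=\lambda_k^2R(g_k)(x_k+r_kz)$. By
\eqref{lambda}, $\lambda_k$ is bounded, and
\[
\int_{B_1}h_k^2\le C\int_{B_3}R(g_k)^2dV_{g_k}\to0,\qquad
\int_{B_1}|\nabla h_k|^2\le C\lambda_k^2\Lambda .
\]
Thus $h_k\to0$ in $L^3(B_1)$ by Rellich's theorem. By \eqref{lambda} again,
Theorem \ref{main} applies with $p=3$ and gives a contradiction.
\end{proof}

In the next lemma the metrics need only be defined on open subsets of $N$
which eventually contain every compact set.

\begin{lem}\label{limit}
Let $\hat g_k\to\hat g$ smoothly on compact subsets of a $4$-manifold $N$, and
let $g_k=u_k^2\hat g_k$ satisfy \eqref{K}. Pass to a subsequence such that
$\mu_k=|K(g_k)|^2dV_{g_k}$ converges weakly to a measure $\mu$, and let $\CS$
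be the finite set $\{x:\mu(\{x\})>\tau\}$. Then:

{\rm1)} for suitable $c_k>0$, a subsequence of $c_ku_k$ converges to a
positive function $v$, weakly in $W^{3,2}_{loc}(N\setminus\CS)$ and locally
uniformly;

{\rm2)} if $v^2\hat g$ has infinite volume, then it is smooth and flat, and
$\mu_k(D)\to0$ for every compact $D\subset N\setminus\CS$.
\end{lem}

\begin{proof}
A point outside $\CS$ has a neighborhood of $\mu_k$-measure less than $2\tau$
for large $k$. Lemma \ref{eps} applies there in dilated normal coordinates,
the dilation factor being absorbed into $u_k$. Since $N\setminus\CS$ is
connected, $\log c_ku_k$ is locally bounded on it, where $c_k=1/u_k(x_*)$ for
a fixed $x_*\notin\CS$. The volume bound gives $\inf c_k>0$.

Hence the scalar curvature of $\tilde g_k=c_k^2g_k$ is bounded in
$W^{1,2}_{loc}\subset L^4_{loc}$. By \eqref{scalar} and \eqref{cz}, $c_ku_k$
is bounded in $W^{2,4}_{loc}$. Then $R(\tilde g_k)(c_ku_k)^3$ is bounded in
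$W^{1,2}_{loc}$, so $c_ku_k$ is bounded in $W^{3,2}_{loc}$ by interior
regularity \cite[Theorem 8.10]{GT}. This proves 1). The convergence is strong
in $W^{2,3}_{loc}$, so $K(\tilde g_k)\to K(v^2\hat g)$ in $L^2_{loc}$.

If the limit has infinite volume, then $c_k\to\infty$ by Fatou's lemma. By
Kato's inequality,
\[
\int\big|\nabla|K(\tilde g_k)|\big|^2dV_{\tilde g_k}\le c_k^{-2}\Lambda\to0 .
\]
Thus $|K(v^2\hat g)|$ is constant. It is square integrable on a space of
infinite volume, so it vanishes. Finally, $v$ is smooth by \eqref{scalar}.
\end{proof}

Note that $\CS$ does not meet an open set $U$ if $\mu_k(U)\le\tau$ for all
large $k$.

Next we recall the flat conformal metrics. Let $v^2|dz|^2$ be flat on a domain
of $\R^4$. The vanishing of the traceless Ricci tensor says that the Hessian
of $1/v$ is a multiple of the identity, so $1/v=A|z|^2+\langle B,z\rangle+D$.
The curvature of such a metric is $4AD-|B|^2$. Therefore
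\begin{equation}\label{flat}
v\ \text{ is constant,}\quad\text{or}\quad v=A^{-1}|z-z_0|^{-2}.
\end{equation}

\begin{lem}\label{sphere}
Let $(M,g)$ be a closed $4$-manifold and let $\CS\subset M$ be finite. If
$v^2g$ is a flat metric of infinite volume on $M\setminus\CS$, then $(M,g)$ is
conformal to $\Sp^4$.
\end{lem}

\begin{proof}
The Weyl tensor of $g$ vanishes by continuity, so there are conformally flat
coordinates around each point of $\CS$. By \eqref{flat}, either $v^2g$ extends
smoothly over the point, or an inversion maps a punctured neighborhood
isometrically onto the exterior of a Euclidean ball. The second case occurs,
since the volume is infinite. Filling in the points of the first kind, we get
a complete flat manifold with asymptotic volume ratio at least $1$. By the
equality case of the Bishop-Gromov inequality it is isometric to $\R^4$, and
so it has only one end. On this end the isometry is a rigid motion in the
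inverted coordinates. Hence it extends to a conformal diffeomorphism from $M$
to $\R^4\cup\{\infty\}$.
\end{proof}

We are ready for the compactness theorem \cite[Theorem 5.5]{LWZ}.

\begin{thm}
Let $(M,g)$ be a closed $4$-manifold, and let $g_k=u_k^2g$ satisfy \eqref{K}
and $\vol(M,g_k)=a_0>0$.

{\rm1)} If $(M,g)$ is not conformal to $\Sp^4$, then a subsequence of $u_k$
converges weakly in $W^{3,2}(M)$ to a positive function.

{\rm2)} If $(M,g)=\Sp^4$, the same is true after $g_k$ is replaced by
$\sigma_k^*g_k$, for suitable M\"obius transformations $\sigma_k$.
\end{thm}

\begin{proof}
Take $\CS$, $c_k$ and $v$ from Lemma \ref{limit}. If $\CS=\emptyset$, then
$c_k^4a_0\to\int_Mv^4dV_g$, so $u_k$ itself converges to a positive function.
We claim that
\begin{equation}\label{claim}
\CS\ne\emptyset\quad\Longrightarrow\quad\vol(M\setminus\CS,v^2g)=\infty .
\end{equation}
We pass to subsequences freely, which changes neither $\CS$ nor $v$.

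If $\CS\neq\emptyset$, there are $x_k\to x_0$ and $r_k\to0$ such that, for
geodesic balls of $g$,
\begin{equation}\label{conc}
\mu_k(B_{r_k}(x_k))=\max_{x\in M}\mu_k(B_{r_k}(x))=\tau .
\end{equation}
Let $3d$ be the injectivity radius of $g$. Let $\Phi_k:B_{2d}\to M$ be normal
coordinates at $x_k$, converging to normal coordinates $\Phi_0$ at $x_0$. Fix
more than $\Lambda/\tau$ disjoint open cones with vertex $0$. Along a
subsequence one of them, $\Gamma$, satisfies
$\mu_k(\Phi_k(\Gamma\cap B_{2d}))\le\tau$. Fix a closed ball
$Q\subset\Gamma\cap\{\frac12<|z|<1\}$. The sets $2^jQ$, $j\in\mathbb Z$, are
disjoint. Let $s_k$ be a minimum point of
\[
s\mapsto\vol(\Phi_k(sQ),g_k),\qquad s\in[r_k,d].
\]

Suppose that $s_k\to0$. Pull back $g_k$ and the background metric $s_k^{-2}g$
by $z\mapsto\Phi_k(s_kz)$, and apply Lemma \ref{limit} on $\R^4$. We get a
finite set $\CS'$, disjoint from $\Gamma$, and a limit metric $w^2|dz|^2$. By
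the choice of $s_k$,
\begin{equation}\label{thin}
\int_{2^jQ}w^4\ge\int_Qw^4>0
\end{equation}
for all $j\ge0$. So the limit has infinite volume, and it is flat. If
$s_k/r_k$ is bounded, then \eqref{conc} shows that $\CS'=\emptyset$ and that
the pulled back measures give $\overline{B_1}$ mass at least $\tau$. This
contradicts part 2) of Lemma \ref{limit}. If $s_k/r_k\to\infty$, then
\eqref{thin} holds for all $j\in\mathbb Z$, so the volume is infinite both
near $0$ and near $\infty$. This contradicts \eqref{flat}.

Hence we may assume $s_k\to s>0$. Every relatively compact open subset of
$\Phi_0(\Gamma\cap B_{2d})$ lies in $\Phi_k(\Gamma\cap B_{2d})$ for large $k$,
and so it misses $\CS$. The choice of $s_k$ now gives
\[
\vol(\Phi_0(2^{-j}sQ),v^2g)\ge\vol(\Phi_0(sQ),v^2g)>0\qquad
\text{for all }j\ge0 .
\]
This proves \eqref{claim}. Part 1) follows from \eqref{claim} and Lemmas
\ref{limit} and \ref{sphere}.

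For part 2) we may assume $\CS\ne\emptyset$. Let $\sigma_k$ be the dilation
$z\mapsto\tan(r_k/2)z$ in stereographic coordinates, followed by a rotation
taking the point $z=0$ to $x_k$. It maps the closed hemisphere
$H=\{|z|\le1\}$ onto $\overline{B_{r_k}(x_k)}$, and $|d\sigma_k|\le Cr_k$ on
$\{|z|\le2\}$. Apply Lemma \ref{limit} to $\sigma_k^*g_k$. By \eqref{conc},
the new concentration set misses $H$, while $H$ has mass $\tau$ for every $k$.
By part 2) of that lemma, the new limit has finite volume. So \eqref{claim},
applied to $\sigma_k^*g_k$, shows that the new concentration set is empty, and
the convergence follows as at the beginning of the proof.
\end{proof}

\end{document}
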